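# Critical failure at finite size: an exact crossover from Painlevé I

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near the brittle-to-ductile transition, avalanche statistics depend on size, disorder and rigidity in a way that has been described as non-universal. We solve this crossover exactly for the equilibrium path of a mean-field fiber bundle loaded through a spring. In a rigidity window of width $N^{-2/5}$, avalanches of size $N^{4/5}$ obey a universal one-parameter law. We obtain its size distribution and all its correlation functions from the first Painlevé equation and the associated Schrödinger problem. The known exponent $9/4$ is the small-size limit of this solution. At large sizes the equilibrium and out-of-equilibrium paths have different universal cutoffs, so superuniversality does not extend to the scaling functions.

---

A disordered solid can fail through one catastrophic event or through many small ones. In mean-field theory the two behaviors are separated by a critical point [1,2]. The integrated avalanche distribution has the exponent $9/4$ there [1], while the spinodal value is $5/2$ [3].

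Borja da Rocha and Truskinovsky [4,5] showed that a fiber bundle can be tuned to this point by its rigidity. They obtained both exponents for an infinite system and argued that $9/4$ is shared by the equilibrium and out-of-equilibrium paths. In finite systems they observed a transition zone with apparently non-universal exponents. Finite-size scaling in this and related models has been studied in [5–7], and simulations of the random-field Ising model suggest that static and dynamic avalanches share their critical behavior [8]. To our knowledge, the finite-size scaling function has not been calculated for either path.

In this Letter we calculate it for the equilibrium path, for a general threshold distribution and throughout the critical window. We also find the exact large-size decay rate for the out-of-equilibrium path. The proofs are in the Supplemental Material.

Equilibrium avalanches are Burgers shocks, with rigidity acting as time [4]. Exact shock statistics are known for white-noise data, in terms of Airy functions [9], and for Brownian data [10]. More general Markov data lead to kinetic equations [11]. Here we need Brownian data on a cubic background, at the moment when a macroscopic shock is born. The answer has the product structure found in [9], with Painlevé I replacing the Airy equation.

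Consider the energy of Ref. [4],

$$
\mathcal H=\frac1N\sum_{i=1}^N\Big[u_i(x_i)+\frac\lambda2(X-x_i)^2\Big]+\frac\Lambda2(\varepsilon-X)^2. \tag{1}
$$

Here $u_i(x)=x^2/2$ for $x\le l_i$ and $u_i(x)=l_i^2/2$ otherwise. The thresholds $l_i>0$ are independent, with distribution function $F$ and a density $f$ that is continuous and positive on an interval. The rigidity is $\nu=\lambda/[\Lambda(1+\lambda)]$. An equilibrium avalanche is a jump in the number of broken elements in the ground state as $\varepsilon$ grows.

We assume only that the transition at $\nu=\nu_*$ is generic. With $u=F(l)$, this means that for some $u_c\in(0,1)$ and $\kappa>0$,

$$
g\equiv\frac{l f(l)}{1-F(l)+1/\nu_*}=1-\kappa(u-u_c)^2+o\big((u-u_c)^2\big), \tag{2}
$$

and that $\sup g<1$ outside each neighborhood of $u_c$. Define

$$
n=\Big(\frac{N^2}{\kappa}\Big)^{2/5},\qquad \theta=\frac{\sqrt n\,(\nu_*-\nu)}{\nu_*[1+\nu_*(1-u_c)]}. \tag{3}
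$$

The ductile side is $\theta>0$. Weibull thresholds of shape $\rho$ satisfy the assumption, with $\nu_*=e^{1+1/\rho}/\rho$, $\kappa=\rho e^{2+2/\rho}/[2(1+\rho)]$ and $\theta=\sqrt n\,\rho(1-\nu/\nu_*)/(1+\rho)$.

An avalanche that raises the number of broken elements from $Nu_c+nx$ to $Nu_c+ny$ is denoted by $(x,y)$. Its scaled size is $s=y-x$.

The solution involves two functions. Put $v=(2z)^{1/4}$. The Painlevé I equation $q''=3q^2-6z$ has the formal solution $q=v^2-\sum_{m\ge1}\beta_mv^{2-10m}$, where

$$
\beta_1=\frac16,\qquad \beta_m=\frac{(5m-6)(5m-4)}6\beta_{m-1}+\frac12\sum_{i=1}^{m-1}\beta_i\beta_{m-i}. \tag{4}
$$

This recursion is familiar from two-dimensional gravity and random trees [12]. The first function is the termwise inverse Laplace transform of $-q$:

$$
\varphi(s)=\frac{s^{-3/2}}{\sqrt{2\pi}}+\sum_{m\ge1}\frac{\beta_m\,s^{\sigma_m-1}}{2^{\sigma_m}\Gamma(\sigma_m)},\qquad \sigma_m=\frac{5m-1}2. \tag{5}
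$$

The second comes from the Schrödinger equation $-\psi''+q\psi=\theta\psi$, in which the distance from critical rigidity is the energy. It has the formal solution $\psi=e^{\Phi}\sum_{j\ge0}c_jv^{-j-1/2}$, with $\Phi(v)=\frac25v^5-\frac\theta3v^3-\frac{\theta^2}4v$. Here $c_0=1$, $c_j=0$ for $j<0$, and

$$
\begin{aligned}
jc_j={}&\frac{\theta^3}8c_{j-1}+\frac{\theta(j-1)}2c_{j-2}+\frac{\theta^4}{64}c_{j-3}+\frac{\theta^2(j-2)}8c_{j-4}\\
&+\frac{(2j-1)(2j-9)}{16}c_{j-5}+\sum_{m\ge1}\beta_mc_{j+5-10m}.
\end{aligned} \tag{6}
$$

Integrating along any vertical line in $\operatorname{Re}z>0$, set

$$
K(x)=\sum_{j\ge0}\frac{c_j}{2i\sqrt\pi}\int v^{-j-1/2}e^{\Phi(v)-xz}\,dz. \tag{7}
$$

Unlike the formal series for $q$ and $\psi$, the series (5) and (7) converge for all $s>0$ and all real $x$.

**Our main result is the following.** Let $N\to\infty$ at fixed $\theta$. For every $\delta>0$, the set of equilibrium avalanches with $s>\delta$ converges in distribution to a point process that does not depend on $F$. Its intensity is $K(-x)\varphi(y-x)K(y)$. The mean number of avalanches breaking more than $ns_0$ elements converges to $\int_{s_0}^\infty D_\theta(s)\,ds$, where

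$$
\boxed{\;D_\theta(s)=\varphi(s)\int_{-\infty}^{\infty}K(-x)\,K(x+s)\,dx.\;} \tag{8}
$$

More generally, the joint intensity of $J$ avalanches with $y_j<x_{j+1}$ is

$$
K(-x_1)\,\varphi(y_1-x_1)\,G(y_1,x_2)\,\varphi(y_2-x_2)\cdots\varphi(y_J-x_J)\,K(y_J). \tag{9}
$$

Here $G$ is the solution, given by its convergent iteration series, of

$$
\begin{aligned}
G(x,y)&=\frac1{\sqrt{2\pi(y-x)}}+\int_x^yM(x,t)\,G(t,y)\,dt,\\
M(x,t)&=\frac{t^2+\theta}{\sqrt{2\pi(t-x)}}+\sum_{m\ge1}\frac{\beta_m(t-x)^{5m/2-1}}{2^{5m/2}\,\Gamma(5m/2)}.
\end{aligned} \tag{10}
$$

The crossover is therefore universal. Size, disorder and rigidity enter only through $n$ and $\theta$. In the limit, an exponent fitted to the averaged equilibrium histogram between sizes $ns_1$ and $ns_2$ depends only on $s_1$, $s_2$ and $\theta$.

Both ends of the distribution are explicit. For every fixed $\theta$,

$$
D_\theta(s)\sim\frac{\Gamma(3/4)}{2^{3/4}\sqrt\pi}\,s^{-9/4}\qquad(s\to0), \tag{11}
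$$

$$
D_\theta(s)\sim\frac{s^{3/2}}{4\sqrt{3\pi}}\exp\Big[-\frac s2\Big(\theta+\frac{s^2}{12}\Big)^2\Big]\qquad(s\to\infty). \tag{12}
$$

Equation (11) recovers the critical exponent of [4]. For $\theta<0$, the exponent in (12) vanishes at $s=\sqrt{12|\theta|}$, which is the size of the Maxwell jump of the averaged system.

We can now test superuniversality beyond the exponents. Let $s_{\max}$ be the largest scaled avalanche size. Taking first $N\to\infty$ and then $s\to\infty$, we find

$$
-\frac{\ln\mathbb P(s_{\max}>s)}{s^5}\to
\begin{cases}
1/288 & \text{in equilibrium},\\[2pt]
\big[10\,(1+2\cdot7^{-1/4})^4\big]^{-1}\approx1/247.1 & \text{out of equilibrium}.
\end{cases} \tag{13}
$$

In the second line the upper and lower limits in $N$ give the same rate. The size scale $n$ is the same on both paths, so the ratio of the two rates, about $1.17$, is universal. Very large avalanches are more frequent in the ground state.

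To conclude, the equilibrium brittle-to-ductile crossover of the mean-field bundle has an exact universal solution in terms of Painlevé I. The same formulas give the shock statistics of Burgers flow at the birth of a macroscopic shock in Brownian noise. For the out-of-equilibrium path we have determined only the tail rate, and its full scaling function remains open.

## Supplemental Material

We first reduce the bundle to the convex hull of a random function. We then compute the law of that hull using a solvable chain with the same scaling limit.

Throughout, $\mu(x)=x^2+\theta$, and $C$ denotes constants independent of $n$. We use the Hájek–Rényi inequality in the following form. If $Y_j$ is a sum of $j$ independent centered variables, each of variance at most $\sigma^2$, then

$$
\mathbb P\Big(\sup_j\frac{|Y_j|}{n+j}\ge t\Big)\le\frac{\sigma^2}{nt^2}. \tag{S1}
$$

***Equilibrium path.*** Order the thresholds as $\bar l_1<\dots<\bar l_N$ and put $\chi_k=[1+\nu(1-k/N)]^{-1}$. The lowest energy with $k$ broken elements is

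$$
\tfrac12\Lambda(1-\chi_k)\varepsilon^2+S_k,\qquad S_k=\frac1{2N}\sum_{i\le k}\bar l_i^{\,2}.
$$

The avalanches are therefore the edges of the lower convex hull of the points $(\chi_k,S_k)$. The slope between points $k-1$ and $k$ is $w_k/(2\nu)$, where $w_k=\bar l_k^{\,2}/(\chi_k\chi_{k-1})$.

Write $u_k=F(\bar l_k)=(\xi_1+\dots+\xi_k)/(\xi_1+\dots+\xi_{N+1})$, with independent unit exponentials $\xi_i$. Outside an event of probability $O(1/N)$, all $|u_k-k/N|$ and the relative deviation of the denominator from $N$ are at most $N^{-0.45}=o(n^{-1/2})$. We discard this event. It does not affect mean counts, since there are at most $N/(\delta n)$ avalanches with $s>\delta$.

With $\gamma_\nu(u)=\nu/[1+\nu(1-u)]$ we have $d\ln l/du=\gamma_{\nu_*}/g$. Hence

$$
\frac12\ln\frac{w_j}{w_i}=\int_{u_i}^{u_j}\frac{\gamma_{\nu_*}}g\,du-\int_{i/N}^{j/N}\gamma_\nu\,du+O\Big(\frac{j-i}{N^2}\Big). \tag{S2}
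$$

***Scaling limit.*** For $k=Nu_c+nx$ with $x$ bounded, (2), (3) and (S2) show that the increment of $\frac12\ln w_k$ is

$$
\frac{\gamma_\nu(k/N)}N\Big\{\xi_k\big[1+n^{-1/2}\mu(x)+o(n^{-1/2})\big]-1\Big\}.
$$

By Donsker's theorem, an affine rescaling of $w_k$ converges locally uniformly in law to

$$
W(x)=B(x)+x^3/3+\theta x,
$$

where $B$ is a two-sided Brownian motion. The spacings $\chi_k-\chi_{k-1}$ become equal in this window. After an affine change of coordinates, which preserves the hull, the polygon $(\chi_k,S_k)$ thus converges to $V(x)=\int_0^xW$.

We next exclude long edges far from $u_c$. Let $i$ and $j$ index the first and last slopes of an edge, so that $w_j\le w_i$. Put $d=\max(|i-Nu_c|,|j-Nu_c|)/n$.

Our assumption gives $1/g\ge1+(u-u_c)^2/C$ everywhere. The mean of $x^2$ over an interval is at least a quarter of its maximum. For $d$ larger than a constant, (S2) therefore implies

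$$
Y_j-Y_i\le-(j-i)\,d^2/(C\sqrt n),\qquad Y_j=\sum_{k\le j}(\xi_k-1). \tag{S3}
$$

Suppose that $j-i\ge\delta n$ and $d\in[L,L+1)$. Apply (S1) in both directions from the points $Nu_c\pm Ln$. The probability that (S3) holds for some such pair is at most $C_\delta L^{-4}$, and only $O(1/\delta)$ edges can belong to this shell. Summing over shells gives

$$
\limsup_{N}\ \mathbb E\,\#\{\text{edges with }s>\delta\text{ not contained in }[-L,L]\}\le C_\delta L^{-3}. \tag{S4}
$$

The same argument applies to $V$, because $W$ takes equal values at the two ends of an edge.

A vertex of a hull remains a vertex when the domain is restricted, and the hull between two vertices does not depend on the rest. By (S4), we may therefore work on a bounded interval.

There, uniform convergence implies convergence of the long edges, provided that no supporting line touches $V$ at three points. To verify this, take three disjoint closed rational intervals and a smooth function $\zeta$ equal to $1$ on the middle one and $0$ on the others. For at most one $t$ can a line support $V+t\zeta$ on their union and touch it in each interval. The Cameron–Martin and Fubini theorems then give the event probability zero.

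The avalanches thus converge to the edges of the convex minorant of $V$. The number of long edges in a bounded interval is bounded, so joint intensities converge too. By (S4), the total mean counts also converge.

***A solvable chain.*** Now let $n$ be an integer, and put

$$
\alpha=2n^{-5/2},\qquad R=\big\lfloor n(\sqrt n-\theta)^{1/2}\big\rfloor,\qquad r_i=\tfrac\alpha2(R^2-i^2).
$$

Then $\sqrt n\,(1-r_i)=(i/n)^2+\theta_n$ with $\theta_n\to\theta$.

Take slopes $w_j$, $-R<j\le R$, with $w_{i+1}-w_i=\xi_i-1$. The gaps $\xi_i$ are now independent exponentials of rate $r_i$. This is the gap law of the one-dimensional self-gravitating gas [13]. We consider the lower hull of the partial sums of the $w_j$.

The rescaled slopes again converge to $W$. Since $1/r\ge2-r$,

$$
w_j-w_i\ge\sum_{k=i}^{j-1}(1-r_k)+\sum_{k=i}^{j-1}(2-r_k)(r_k\xi_k-1). \tag{S5}
$$

This gives (S3) and (S4) as before. The chain and the bundle therefore have the same limiting edges.

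Consider the block $a<j\le b$, of size $\ell=b-a$ and mean $\bar w$. Put

$$
\eta_j=w_j-\bar w,\qquad I_j=\sum_{a<i\le j}\eta_i,\qquad A=\sum_{a<j<b}I_j.
$$

The block is an edge when three conditions hold: all $I_j\ge0$; every adjacent block on the right has a larger mean; and every adjacent block on the left has a smaller mean.

The right-hand condition reads $\xi_b>1+\Delta_b-\eta_b$. Here $\Delta_b\ge0$ is $w_{b+1}$ minus the smallest mean of a block starting at $b+1$, and $\eta_b\le0$. As in the theory of sticky particles [14], the exponential law makes its probability factorize. Given the block, it equals $p_be^{r_b\eta_b}$, where

$$
p_b=\mathbb E\,e^{-r_b(1+\Delta_b)},\qquad p_R=1.
$$

By symmetry, the left-hand condition has probability $p_{-a}e^{-r_a\eta_{a+1}}$.

The second difference of $r_i$ is the constant $-\alpha$. Two summations by parts therefore give

$$
\sum_{a<i<b}r_i\xi_i+r_a\eta_{a+1}-r_b\eta_b=\sum_{a<i<b}r_i-\alpha A.
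$$

Define $\omega_i=r_ie^{1-r_i}$ and

$$
Z_\ell=e^{-\ell}\int_{\xi_i\ge0,\ I_j\ge0}e^{\alpha A}\,d^{\ell-1}\xi .
$$

It follows that

$$
Q(a,b)\equiv\mathbb E\big[e^{-r_a\eta_{a+1}+r_b\eta_b};\ \text{all }I_j\ge0\big]=e\,Z_\ell\prod_{a<i<b}\omega_i .
$$

Put $K_b=p_b\Omega_b$, where $\Omega_0=1$ and $\Omega_{b+1}=\omega_b\Omega_b$, and set $K_b=0$ for $b>R$. A gap between two specified blocks factorizes in the same way and contributes $e^{-r_i}$. Hence $a_0<\dots<a_J$ are consecutive vertices with probability

$$
\frac e{\omega_0}\,K_{-a_0}K_{a_J}\,\frac{\prod_{j=1}^JZ_{a_j-a_{j-1}}}{\prod_{j=1}^{J-1}r_{a_j}}. \tag{S6}
$$

Finally, $\Delta_b$ equals $\eta_{b+1}$ for the first edge of the half-chain starting at $b+1$. Summing over that edge gives $p_b=e^{-r_b}\sum_{b'>b}Q(b,b')p_{b'}$, that is,

$$
r_bK_b=\sum_{\ell\ge1}Z_\ell K_{b+\ell}\qquad(b>-R). \tag{S7}
$$

***Weight of an avalanche.*** Close a block into a circle with the extra gap $\ell-\sum\xi_i$. This gap is at least $1$ when all $I_j\ge0$. For almost every vector of $\ell$ gaps with sum $\ell$, exactly one rotation has all $I_j\ge0$, namely the one starting at the minimum of $I$. Therefore

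$$
Z_\ell=Z_\ell^0\,\mathbb E\,e^{\alpha A},\qquad Z^0_\ell=\frac{\ell^{\ell-1}e^{-\ell}}{\ell!},\qquad A=\sum_{j=1}^\ell(I_j-\min I).
$$

The gaps here are those of $\ell$ independent uniform points on a circle of length $\ell$.

Their centered partial sums converge to a Brownian bridge $\mathsf b$. Thus $A/\ell^{5/2}$ converges in law to

$$
\mathcal A=\int_0^1I-\min I,\qquad I(t)=\int_0^t\Big(\mathsf b-\int_0^1\mathsf b\Big).
$$

This variable is the maximal relative height of periodic $1/f^4$ noise [15]. Also $\mathbb EA\le2\ell^2\,\mathbb E\max|\eta_j|\le C\ell^{5/2}$.

We need a uniform exponential bound. In terms of the points $P_i$, unrolled from a cut of the circle,

$$
A=\frac{\ell^3-\ell}{12}-\frac12\min_{\rm cuts}\sum_{i<j}|P_i-P_j|.
$$

At the optimal cut, $\eta_1\ge0\ge\eta_\ell$, so all points lie within $\ell/2$ of their mean. For any $P$ in this range, convexity gives $\sum_j|P-P_j|\le\ell^2/2$. Moving one point therefore lowers $A$ by at most $\ell^2/4$. Exchanging the two configurations, it changes $A$ by at most this amount.

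McDiarmid's inequality [16] states that $\mathbb Ee^{t(A-\mathbb EA)}\le e^{t^2\ell D^2/8}$ if each of $\ell$ independent inputs changes $A$ by at most $D$. Hence

$$
1\le Z_\ell/Z_\ell^0\le\exp\big[C(\ell/n)^{5/2}+(\ell/n)^5/32\big]. \tag{S8}
$$

The same inequality gives convergence of all moments and exponential moments of $A/\ell^{5/2}$. In particular,

$$
n^{3/2}Z_{\lfloor ns\rfloor}\to\frac{s^{-3/2}}{\sqrt{2\pi}}\,\mathbb E\,e^{2s^{5/2}\mathcal A}. \tag{S9}
$$

To evaluate this limit, replace $\xi_i-1$ by $\xi_i-t$ and call the resulting integral $Z_\ell(t)$. Numbering the block from $1$,

$$
\partial_tI_j=\frac{j(\ell-j)}2,\qquad \partial_{\xi_j}I_j=-\frac{j(\ell-j)}\ell .
$$

Thus $\partial_tA=(\ell^3-\ell)/12$, and the facet $I_j=0$ moves outward in the $\xi_j$ direction with speed $\ell/2$.

On this facet the block splits into two admissible blocks of equal mean, and $A$ is additive. The constraint $\xi_j=t+\eta_{j+1}-\eta_j\ge0$ holds automatically. Consequently

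$$
\partial_tZ_\ell=\alpha\,\frac{\ell^3-\ell}{12}\,Z_\ell+\frac\ell2\sum_{j=1}^{\ell-1}Z_jZ_{\ell-j}.
$$

By scaling, $Z_\ell(t)=\sum_m\alpha^mt^{\ell-1+m}Z_{\ell,m}$, where $Z_{\ell,m}=Z_\ell^0\,\mathbb EA^m/m!$. For $m\ge1$, the functions $U_m(z)=\sum_\ell Z_{\ell,m}e^{-\ell z}$ obey

$$
[(1-U_0)U_m]'-(m-1)U_m=\frac{U_{m-1}'''-U_{m-1}'}{12}+\frac12\Big(\sum_{0<i<m}U_iU_{m-i}\Big)'.
$$

Write the $m$th term in the expansion of (S9) as $\tilde\beta_ms^{\sigma_m-1}/[2^{\sigma_m}\Gamma(\sigma_m)]$. As $z\downarrow0$, the Abelian theorem gives

$$
1-U_0\sim\sqrt{2z},\qquad U_m\sim2^{-m}\tilde\beta_m(2z)^{-\sigma_m},
$$

together with the corresponding relations for all derivatives. The leading terms of the equation for $U_m$ then give exactly (4) for $\tilde\beta_m$. Hence the limit (S9) is $\varphi(s)$.

***Weight of the surroundings.*** The number $p_b$ is the probability that all the sums $\sum_{b<j\le b'}(w_j-w_b)$ are positive. Each of these conditions is increasing in every gap, so Harris' inequality makes them positively correlated. For an infinite chain of constant rate $r<1$, Vysotsky [17] proved that the probability is

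$$
P(r)=\sqrt{1-r}\,e^{-r/2}.
$$

Split the conditions into the first $n$ and the rest. Suppose that $w_{b+j}-w_b\ge j\Delta+Y_j$ with $\Delta>0$. If $\sup|Y_j|/(n+j)<\Delta/3$, the $j$th sum is at least $\Delta j(j+1-n)/3$. By (S1), the later conditions then hold with probability at least $1-9\sigma^2/(n\Delta^2)$.

For an upper bound, let $m\ge4$ bound $\sqrt n(1-r_i)$ on the first $n$ gaps, and put $r=1-m/\sqrt n$. Drop the later conditions and lower the rates to $r$. Harris' inequality for the homogeneous chain gives

$$
p_b\le P(r)/(1-9/m^2)\qquad\text{if }r\ge1/2.
$$

If $r<1/2$ we use $p_b\le1$.

For a lower bound, fix $x=b/n$ with $|x|$ large, and let $r'$ be the largest of the first $n$ rates. By (S5) we can take $\Delta=x^2/(C\sqrt n)$. Harris' inequality gives

$$
p_b\ge P(r')\,(1-C/x^4).
$$

Moreover, $\Omega_{\lfloor nx\rfloor}\to\exp(-\frac12\int_0^x\mu^2)$. We always have $\omega_i\le1$, and $\omega_i\le e^{-(1-r_i)^2/2}$ when $r_i\le1$.

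The functions $K^{(n)}(x)=\sqrt e\,n^{1/4}K_{\lfloor nx\rfloor}$ are therefore locally bounded, uniformly in $n$, and satisfy $K^{(n)}(x)\le Ce^{-x^5/11}$ for $x\ge0$. Every weak subsequential limit has the form

$$
K_\infty(x)=h(x)\exp\Big(-\frac12\int_0^x\mu^2\Big),\qquad h(x)=|x|+O(1). \tag{S10}
$$

***Integral equation.*** The tree-function identity states that

$$
\Big(1-\sum_\ell Z_\ell^0\zeta^\ell\Big)^{-1}=\sum_j\pi_j\zeta^j,\qquad \pi_j=\frac{j^je^{-j}}{j!}\sim(2\pi j)^{-1/2}.
$$

It turns (S7) into the finite sum

$$
K_b=\sum_{b'\ge b}M_n(b,b')K_{b'},\qquad
M_n(b,b')=\pi_{b'-b}(1-r_{b'})+\sum_{\ell=1}^{b'-b}\pi_{b'-b-\ell}(Z_\ell-Z^0_\ell).
$$

By (S8) and (S9), $nM_n(\lfloor nx\rfloor,\lfloor ny\rfloor)\to M(x,y)$. For $x$ in a bounded set, it is dominated by

$$
C(1+y^2)(y-x)^{-1/2}\exp\big[C(y-x)^{5/2}+(y-x)^5/32\big].
$$

Since $1/32<1/11$, we can pass to the limit. Along the subsequence, $K^{(n)}$ converges pointwise to a continuous solution of

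$$
K_\infty(x)=\int_x^\infty M(x,y)\,K_\infty(y)\,dy. \tag{S11}
$$

There is only one continuous solution asymptotic to $x\exp(-\frac12\int_0^x\mu^2)$ at $+\infty$. To see this, let $\tilde K$ be another, and choose $x_0$ beyond which $M$ and $K_\infty$ are positive.

The function $|\tilde K/K_\infty-1|$ tends to zero at $+\infty$. If it does not vanish on $[x_0,\infty)$, let $x_1$ be the last point where it attains its maximum $H>0$. Then

$$
HK_\infty(x_1)\le\int_{x_1}^\infty M\,|\tilde K-K_\infty|<HK_\infty(x_1),
$$

which is impossible. Below $x_0$, the difference solves a homogeneous Volterra equation with a weakly singular kernel, so it vanishes there too.

The whole sequence $K^{(n)}$ therefore converges. Equation (S6) with $J=1$ gives the intensity $K_\infty(-x)\varphi(y-x)K_\infty(y)$.

For several edges, sum (S6) over the intermediate vertices. The factor $G_n(b,a)$ between an edge ending at $b$ and one starting at $a$ obeys

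$$
r_bG_n(b,a)=\delta_{ab}+\sum_\ell Z_\ell\,G_n(b+\ell,a).
$$

Equivalently, $G_n(b,a)=\pi_{a-b}+\sum_{b'}M_n(b,b')G_n(b',a)$. On bounded scaled intervals, $|M_n(b,b')|\le C[n(b'-b+1)]^{-1/2}$. The iteration series thus converges uniformly in $n$, and termwise passage to the limit gives $\sqrt n\,G_n\to G$.

This proves (8)–(10) with $K_\infty$ in place of $K$.

***Explicit solution.*** It remains to show that (7) converges, solves (S11) and has the required behavior at $+\infty$.

Equation (6) follows by substitution into the Schrödinger equation, using

$$
\partial_zv^{-\tau}=-\frac\tau2v^{-\tau-4},\qquad \partial_z\Phi=v-\frac\theta{2v}-\frac{\theta^2}{8v^3}.
$$

Induction in (4) gives $\beta_m\le2^m(2m-1)!$, because the two terms contribute at most $25/48$ and $1/12$ of this bound. We claim that

$$
|c_j|\le C\hat c_j,\qquad \hat c_j=2^{j/5}\,\Gamma(j/5+1).
$$

Insert this bound on the right of (6) and divide by $Cj\hat c_j$. The $c_{j-5}$ term tends to $5/8$, and the four terms containing $\theta$ tend to zero. The last sum is at most $2/j$, since $\Gamma(a)\Gamma(b)\le\Gamma(a+b-1)$ for $a,b\ge1$. The induction therefore closes for large $j$. The same inequality gives $\beta_m|c_j|\le C\hat c_{j+10m}$.

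Define

$$
E_\tau(x)=\frac1{2i\sqrt\pi}\int v^{-\tau}e^{\Phi-xz}\,dz .
$$

Take the line $z=v_0^4/2+it$, with $v_0$ larger than a constant depending on $\theta$. On it $|v|\ge v_0$, and for $t>0$

$$
\partial_t\operatorname{Re}\Phi=-\operatorname{Im}\partial_z\Phi\le-\tfrac12\operatorname{Im}v\le-\frac{t}{C(v_0^4+t)^{3/4}}.
$$

Hence, uniformly in $\tau\ge0$ and real $x$,

$$
|E_\tau(x)|\le Cv_0^{3/2-\tau}\exp\big[\Phi(v_0)-xv_0^4/2\big]. \tag{S12}
$$

Choosing $v_0^5=j/2$ gives

$$
\hat c_j\,|E_{j+1/2}(x)|\le(4/5)^{j/5}e^{O(j^{4/5})}.
$$

So (7) converges locally uniformly.

Under the transform, $\partial_z^2$ becomes multiplication by $x^2$. Also,

$$
\int_0^\infty\frac{s^{\sigma-1}}{2^\sigma\Gamma(\sigma)}\,E_\tau(x+s)\,ds=E_{\tau+4\sigma}(x).
$$

The Schrödinger equation can be written as

$$
\psi=v^{-2}(\psi''+\theta\psi)+\sum_{m\ge1}\beta_mv^{-10m}\psi,
$$

and its termwise transform is exactly (S11). All sums and integrals here converge absolutely. Indeed, (S12) is exponential in $x$, and for the term indexed by $(j,m)$ the choice $v_0^5=(j+10m)/2$ gives the geometric bound above, with $j+10m$ in place of $j$.

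Now let $x\to+\infty$, and put $v_x=\sqrt{x^2+\theta}$. Then

$$
\Phi(v_x)-\frac{xv_x^4}2=-\frac12\int_0^x\mu^2+O(1/x).
$$

At $v_x$ we also have $\partial_z\Phi=x+O(x^{-5})$ and $\partial_z^2\Phi\sim1/(2x^3)$. Laplace's method gives $E_{1/2}(x)\sim x\exp(-\frac12\int_0^x\mu^2)$.

For $1\le j\le2v_x^5$, use (S12) with $v_0=v_x$. The relative contribution of term $j$ is at most $C\hat c_jv_x^{-j}$. This tends to zero for each $j$ and is bounded by $Cj\,[4/(5e)]^{j/5}$, which is summable.

For larger $j$, take $v_0^5=j/2$. These terms total $O(e^{-xv_x^4/2})$, which is negligible. Thus $K\sim E_{1/2}$, and uniqueness gives $K=K_\infty$.

***Asymptotic analysis.*** By (S10),

$$
D_\theta(s)=\varphi(s)\int h(-x)\,h(x+s)\exp\Big(-\frac12\int_x^{x+s}\mu^2\Big)dx.
$$

As $s\to0$, the integral is asymptotic to

$$
\int x^2e^{-sx^4/2}dx=2^{-1/4}\,\Gamma(3/4)\,s^{-3/4}.
$$

This gives (11).

For large $s$, put $x=t-s/2$. The exponent becomes

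$$
-\frac{s^5}{160}-\frac{\theta s^3}{12}-\frac{\theta^2s}2-\Big(\frac{s^3}4+\theta s\Big)t^2-\frac{st^4}2 .
$$

The integral is therefore asymptotic to $\frac12\sqrt{\pi s}$ times the exponential of the first three terms.

The variable $\mathcal A$ is the maximum of a centered stationary Gaussian process of period $1$. Its Fourier series gives variance $1/720$ and derivative variance $1/12$. For a stationary Gaussian process with variance $\lambda_0$, derivative variance $\lambda_2$ and correlation below $1$ at nonzero lags, the maximum over an interval of length $T$ has the tail [18]

$$
\mathbb P(\max>a)\sim\frac T{2\pi}\sqrt{\frac{\lambda_2}{\lambda_0}}\;e^{-a^2/(2\lambda_0)}.
$$

Applying this to arcs of the circle gives $\mathbb P(\mathcal A>a)\sim\frac{\sqrt{60}}{2\pi}e^{-360a^2}$. By (S9),

$$
\varphi(s)\sim\frac{s\,e^{s^5/360}}{2\sqrt3\,\pi}.
$$

Since $1/160-1/360=1/288$, we obtain (12).

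Asymptotically all of this weight comes from edges containing $0$, and there is at most one such edge. Hence $\mathbb P(s_{\max}>s)\sim\int_s^\infty D_\theta$, which proves the first line of (13).

***Out-of-equilibrium path.*** On this path the avalanches are the stretches between successive records of $\varepsilon_k\propto\bar l_k/\chi_k$ [4]. The sequence $\ln\varepsilon_k$ satisfies (S2), so it has the same limit $W$ and obeys (S4).

The upper limit in $N$ of $\mathbb P(s_{\max}>s)$ is at most the probability that $W\le W(x)$ on some interval $[x,x+s]$. The lower limit is at least the probability that $W<W(x)$ on some interval $[x+\delta s,x+(1+\delta)s]$.

In law,

$$
s^{-3}W(sx)=x^3/3+\theta x/s^2+s^{-5/2}B(x).
$$

Apply Schilder's theorem in the norm $\sup|B(x)|/(1+|x|)$ [19]. The first event is closed in this norm, because the cubic term confines $x$ to a bounded set. The second event is open. Letting $\delta\to0$, both rates equal the minimum of $\frac12\int_x^y\zeta'^2$ over intervals with $y-x=1$ and functions satisfying

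$$
\zeta(x)=x^3/3,\qquad \zeta(t)\ge t^3/3\ \text{ on }[x,y].
$$

On a given interval, the minimizer is the least concave majorant of $t^3/3$. There are three cases.

- If $y\le0$, the majorant is the cubic itself, and the cost is at least $1/10$.
- If $x\ge-y/2$, it is a chord, and the cost is at least $1/162$.
- Otherwise it follows the cubic up to $-y/2$ and then the tangent. The cost is $(|x|^5+7y^5/16)/10$.

Under $|x|+y=1$, the last expression is smallest at $|x|=(7/16)^{1/4}y$, which lies in the third case. Its value is $[10(1+2\cdot7^{-1/4})^4]^{-1}$, which is less than $1/162$. This proves the second line of (13).
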